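\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}

\title[The zero density of large Hermite Wronskians]{An explicit limiting density for the zeros of Hermite Wronskians associated to large Young diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Wronskians of Hermite polynomials are indexed by Young diagrams. They generate rational solutions of the Painlev\'e-IV equation and of its higher-order analogues. Felder, Hemery, and Veselov asked how the pattern of their zeros is related to the diagram. We give an explicit answer for large random diagrams with any convex limit shape. The scaled zeros fill a region whose boundary is the derivative of order one half of the rim of the diagram. Each quadrant of this region is a copy of the diagram with its rows and columns respaced, and the density of zeros at a point is the hook length of the corresponding box divided by $4\pi$. This law holds for Plancherel partitions, for uniformly random partitions, and for Wronskians of uniformly random sets of Hermite polynomials. For every sequence of diagrams with a convex limit shape, random or not, we show that almost all zeros lie asymptotically in the same region, and we find the leading-order behavior of the associated Schr\"odinger potential outside it.
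\end{abstract}
\maketitle

\section{Introduction}

Define the Hermite polynomials by $\sum_j \He_j(y)\zeta^j/j!=e^{y\zeta-\zeta^2/2}$. For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$, let $W_\lambda(y)$ be the monic polynomial of degree $|\lambda|$ proportional to
\begin{equation}
\Wr\big(\He_{\lambda_\ell},\He_{\lambda_{\ell-1}+1},\dots,\He_{\lambda_1+\ell-1}\big).
\end{equation}
These Wronskians appear in the rational solutions of the Painlev\'e-IV equation and its higher-order analogues \cite{Clarkson,CGGM}, in the theory of exceptional orthogonal polynomials \cite{KM}, and in the equilibria of the Calogero--Moser system in a harmonic field \cite{FV}. Oblomkov \cite{Oblomkov} proved that, up to normalization, the functions
\begin{equation}\label{q-def}
q_\lambda(y):=\frac{y^2}{4}-2\frac{d^2}{dy^2}\log W_\lambda(y)
\end{equation}
are all the monodromy-free rational potentials of quadratic growth.

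If $\lambda$ is a rectangle, then $W_\lambda(\sqrt2\,y)$ is a multiple of a generalized Hermite polynomial. Clarkson \cite{Clarkson} observed that its zeros form a curvilinear rectangle, and Buckingham \cite{Buckingham} determined the limiting boundary curve and the asymptotics outside it. The interior was analyzed by Masoero and Roffelsen \cite{MR1,MR2} and by Buckingham and Miller \cite{BM}, who also treated the generalized Okamoto polynomials.

Felder, Hemery, and Veselov \cite{FHV} asked what the pattern is for a general partition. They found numerically that for \emph{doubled} partitions, in which each box is replaced by a $2\times2$ block, the zero set resembles four copies of the undoubled diagram, one in each quadrant. They also pointed out that no such picture can hold for every partition, since a staircase gives $W_\lambda=y^{|\lambda|}$. In this work we show that the four-quadrant picture is the typical one for large diagrams with a convex limit shape, and we compute both the region and the density of the zeros in closed form.

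\subsection{Outline and results}
A \emph{Maya diagram} is a set $K\subset\mathbb Z$ that contains all sufficiently negative integers and no sufficiently large ones. It can be written uniquely as $K=\{\lambda_i-i+c:i\ge1\}$ with a partition $\lambda$ and a \emph{charge} $c=c(K)\in\mathbb Z$. We identify $\lambda$ with its diagram of charge zero, and we write $\chi_k=\chi_k(K)$ for the indicator of $k\in K$.

Let $N$ be a large real parameter and set $t_k:=(k+\frac12)/N$. For $T>0$, let $I:=\{k:|t_k|\le T\}$, and let $\M(T)$ be the set of Maya diagrams that agree with $\mathbb Z_{<0}$ outside $I$. We use the scaled variable and the scaled zero-counting measure
\begin{equation}
x=\xi+i\eta:=N^{-1/2}y,\qquad \mu_K:=\frac1{N^2}\sum_{W_\lambda(N^{1/2}x)=0}\delta_x,
\end{equation}
where zeros are counted with multiplicity.

Let $\sigma\ne\delta_0$ be a probability measure on $\mathbb R$ with mean zero and compact support. Let $[t_-,t_+]$ be the convex hull of its support, and set
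\begin{equation}
\rho(t):=\sigma((t,\infty)),\qquad d(K):=\sup_t\Big|\frac1N\sum_{t_k\le t}\big(\chi_k-\rho(t_k)\big)\Big|.
\end{equation}
A sequence $K_N$ \emph{has limit shape} $\sigma$ if it lies in $\M(T)$ for a fixed $T$ and $d(K_N)\to0$. In the usual rotated coordinates, the Young diagrams scaled by $1/N$ then converge to the convex profile $t\mapsto\int|t-t'|\,d\sigma(t')$. Every convex limit shape with compact support has this form. Define
\begin{equation}\label{XY}
X(a):=2\int(a-t)_+^{1/2}\,d\sigma(t),\qquad Y(a):=2\int(t-a)_+^{1/2}\,d\sigma(t).
\end{equation}
The function $X$ increases strictly from $0$ to $\infty$ on $[t_-,\infty)$, and $Y$ decreases strictly from $\infty$ to $0$ on $(-\infty,t_+]$. Let $\alpha(\xi):=X^{-1}(|\xi|)$ and $\beta(\eta):=Y^{-1}(|\eta|)$ be the inverses on these half-lines.

\begin{definition}\label{def}
The \emph{zero region} and the \emph{hook measure} of $\sigma$ are
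\begin{equation}\label{hook}
\Omega:=\{\xi+i\eta:\alpha(\xi)<\beta(\eta)\},\qquad d\mu:=\frac{\big(\beta(\eta)-\alpha(\xi)\big)_+}{4\pi}\,d\xi\,d\eta.
\end{equation}
The part of $\Omega$ in the open first quadrant is denoted by $\Omega^+$.
\end{definition}

The region $\Omega$ is bounded and star-shaped. In the first quadrant its boundary is the curve $X(a)+iY(a)$, $t_-\le a\le t_+$. Integrating by parts gives
\[
X(a)=\int_{-\infty}^a\frac{1-\rho(t)}{(a-t)^{1/2}}\,dt,\qquad Y(a)=\int_a^\infty\frac{\rho(t)}{(t-a)^{1/2}}\,dt .
\]
Here $1-\rho$ and $\rho$ are the horizontal and vertical speeds of the rim of the diagram, parametrized by content. Thus $X$ and $Y$ are, up to the factor $\sqrt\pi$, half-derivatives of the two coordinates of the rim.

Now label a point of the limiting diagram by the contents $\alpha<\beta$ at which its column and its row meet the rim. Its hook length is $\beta-\alpha$. The map $(\alpha,\beta)\mapsto X(\alpha)+iY(\beta)$ takes the diagram onto $\Omega^+$, sending columns to vertical segments and rows to horizontal ones. The density in \eqref{hook} is the hook length divided by $4\pi$.

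We consider random diagrams $K_N\in\M(T)$ satisfying two conditions.
\begin{itemize}
\item[(H1)] $\sum_k|\mathbb P(k\in K_N)-\rho(t_k)|=o(N)$.
\item[(H2)] For every $j$ and every conditioning on $(\chi_i)_{i<j}$, the laws of $K_N$ given $\chi_j=0$ and given $\chi_j=1$, when both are defined, can be coupled so that the diagrams differ in at most $C$ sites. Here $C$ does not depend on $N$.
\end{itemize}
Condition (H2) holds with $C=2$ for every strongly Rayleigh measure \cite[Proposition 2.2]{PP}. This class includes independent sites, uniformly random subsets of a fixed size, and determinantal measures with Hermitian kernel \cite{BBL}.

\begin{theorem}\label{thm-hook}
Assume \textup{(H1)} and \textup{(H2)}. For every $f\in C_c^\infty(\mathbb C)$ and $\epsilon>0$ there is a constant $c>0$ such that, for all large $N$,
\begin{equation}\label{main}
\mathbb P\Big(\Big|\int f\,d\mu_{K_N}-\int f\,d\mu\Big|>\epsilon\Big)\le e^{-cN}.
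\end{equation}
\end{theorem}

Both hypotheses are preserved by doubling, so Theorem \ref{thm-hook} applies to random doubled partitions. It also gives the zero distribution for the classical models.

\begin{theorem}\label{thm-models}
In each of the following cases, the scaled zero-counting measures converge weakly to $\mu$ almost surely.
\begin{enumerate}
\item[(a)] The Wronskian of a uniformly random $\ell$-element subset of $\{\He_0,\dots,\He_{N-1}\}$, where $\ell/N\to p\in(0,1)$. Here
\[
d\mu=\frac1{4\pi}\Big(1-\frac{\xi^2}{4(1-p)^2}-\frac{\eta^2}{4p^2}\Big)_+d\xi\,d\eta .
\]
For $p=\frac12$ the zeros fill the unit disk with density $(1-|x|^2)/4\pi$.
\item[(b)] A Plancherel random partition of $n$, with $N=n^{1/2}$. Here $\mu$ is given by \eqref{hook} with
\[
X(a)=Y(-a)=\frac2\pi\int_{-2}^a\Big(\frac{a-t}{4-t^2}\Big)^{1/2}dt,\qquad |a|\le2 .
\]
The boundary of $\Omega$ meets the axes at $\pm8/\pi$ and $\pm8i/\pi$.
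\item[(c)] A uniformly random partition of $n$, with $N=(6n)^{1/2}/\pi$. Here $\mu$ is given by \eqref{hook} with
\[
X(a)=Y(-a)=\int_0^\infty\frac{dr}{r^{1/2}(1+e^{r-a})},\qquad a\in\mathbb R .
\]
\end{enumerate}
\end{theorem}

The last result needs no randomness. We show in Lemma \ref{lem-boundary} that
\begin{equation}\label{V-def}
x=2\int(V-t)^{1/2}\,d\sigma(t)
\end{equation}
maps the half-plane $\Im V>0$ conformally onto the part of the open first quadrant outside $\overline\Omega$. The inverse $V(x)$ extends by reflection to an even analytic function on $\mathbb C\setminus\overline\Omega$.

\begin{theorem}\label{thm-all}
Let $\lambda_N$ be any sequence of partitions with limit shape $\sigma$. Then all but $o(N^2)$ of the zeros of $W_{\lambda_N}(N^{1/2}x)$ lie in any fixed neighborhood of $\overline\Omega$. Furthermore,
\begin{equation}
\frac1Nq_{\lambda_N}(N^{1/2}x)\to V(x)
\end{equation}
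in planar measure on compact subsets of $\mathbb C\setminus\overline\Omega$.
\end{theorem}

\begin{remark}
By Theorem \ref{thm-hook}, $\overline\Omega$ cannot be replaced by a smaller closed set in Theorem \ref{thm-all}. The staircase has the limit shape of Theorem \ref{thm-models}(a) with $p=\frac12$, so some hypothesis is needed to obtain the interior density. Our results do not exclude $o(N^2)$ outlying zeros. They also do not cover nonconvex shapes such as the rectangle, for which the boundary is the curve found in \cite{Buckingham}.
\end{remark}

The proof has four steps.
\begin{enumerate}
\item In \S\ref{sec-tau} we show that a random diagram maximizes a normalized $|W_\lambda|$, to leading order, among all diagrams with the same limit shape.
\item In \S\ref{sec-boundary} we construct $g$-functions in the spectral plane. They split into two real WKB phases, one depending on $\xi$ and the other on $\eta$. This splitting is the source of the formula $\beta(\eta)-\alpha(\xi)$.
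\item In \S\ref{sec-extremal} we use the $g$-functions and the maximum principle to solve a weighted extremal problem over all diagrams.
\item In \S\ref{sec-zeros} we read off the variation of the limiting logarithmic potential with respect to the shape, and integrate it.
\end{enumerate}

\subsection{A comment on the literature}
The results of \cite{Buckingham,BM,MR1,MR2} rely on the Lax pair of the Painlev\'e-IV equation or on an equivalent problem of fixed complexity. No such reduction is available for a random diagram, which has of order $N$ corners. Other asymptotic results treat Wronskians of bounded length \cite{FHV,KM} or partitions with a growing $2$-core and fixed $2$-quotient \cite{BDS}. Felder and Veselov \cite{FV} recover $\lambda$ algebraically from simple zeros, which is a different question from locating them. We know of no published formula for the zero density when both the number of corners and the $2$-quotient grow.

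Several of our tools are classical. The transforms \eqref{XY} are Abel's formulas for the width of a potential well with a prescribed spectrum (see \cite{CdV}), and each of our two real phases is of the type introduced by Lax and Levermore \cite{LL}. The argument in \S\ref{sec-extremal} is modeled on weighted Fekete points and the Bernstein--Walsh inequality \cite{ST}. The concentration estimates use the martingale method of Pemantle and Peres \cite{PP}.

\subsection{Notation}
Square roots and logarithms are principal. We write $K\cup k$ and $K\setminus k$ for adding and removing one site, and we call either operation a \emph{flip}. We set $L:=\min I$ and $M:=\#I$. The norm $\|\cdot\|$ is that of $L^2(D)$ for an arbitrary fixed disk $D$ in the $x$-plane. Constants $C$ may depend on $D$, $T$, and $\sigma$, but not on $N$ or on the diagram. We always take $T>2\max|t_\pm|+1$.

We use two standard facts about a sequence of subharmonic functions that is locally uniformly bounded above \cite[\S3.2]{Hormander}. First, a subsequence either converges in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function, or tends locally uniformly to $-\infty$. Second (Hartogs' lemma), the upper limit of the maxima over a compact set is at most the maximum of the limit function.

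\section{The associated tau functions}\label{sec-tau}

\subsection{Exact identities}
Set $h_j:=\He_j/j!$, with $h_j:=0$ for $j<0$. Then $s_K:=\det[h_{\lambda_i-i+j}]$ is the Schur function $s_\lambda$ evaluated at the power sums $(y,-1,0,\dots)$. It equals $W_\lambda$ divided by the product of the hook lengths \cite{Macdonald}. If $K\in\M(T)$ and $K\cap I=\{k_1,\dots,k_\ell\}$, then $\ell=c(K)-L$ and
\begin{equation}\label{minor}
s_K=\pm\Wr(h_{k_1-L},\dots,h_{k_\ell-L})=\pm\det[h_{k_j-L-i}]_{0\le i<\ell,\ 1\le j\le\ell}.
\end{equation}
Define $\tau_K(x):=N^{|\lambda|/2}s_K(N^{1/2}x)$. This is $s_\lambda$ evaluated at $(Nx,-N,0,\dots)$, and $|\tau_K|$ is symmetric in both coordinate axes. The diagram $K^*:=\{-1-k:k\notin K\}$ corresponds to the conjugate partition. We have
\begin{equation}\label{tau-props}
\tau_{K+j}=\tau_K,\qquad |\tau_{K^*}(i\bar x)|=|\tau_K(x)|,\qquad |\tau_K(x)|^2\le e^{N^2(|x|^2+1/2)},
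\end{equation}
where the last bound follows from the Cauchy identity. Finally, set
\begin{equation}
\gamma_k(K):=\log\left|\frac{\tau_{K\cup k}}{\tau_{K\setminus k}}\right|,\qquad \nu_k(K):=\frac1N\frac{d}{dx}\log\frac{\tau_{K\cup k}}{\tau_{K\setminus k}}.
\end{equation}
Neither function depends on whether $k$ belongs to $K$.

\begin{lemma}\label{lem-identities}
Let $k,l\notin K$ be distinct, and write $\nu_k=\nu_k(K)$, $\nu_l=\nu_l(K)$, and $c=c(K)$. Then
\begin{gather}
\nu_k^2-x\nu_k+\frac{k-c}{N}+\frac1{N^2}\big(\log\tau_K\tau_{K\cup k}\big)''=0,\label{riccati}\\
\tau_K\,\tau_{K\cup k\cup l}=\pm(\nu_k-\nu_l)\,\tau_{K\cup k}\,\tau_{K\cup l},\label{jacobi}\\
(\nu_k-\nu_l)\big(\nu_k+\nu_l(K\cup k)-x\big)=\frac{l-k}{N}.\label{product}
\end{gather}
\end{lemma}
\begin{proof}
By Crum's theorem \cite{Crum} and \eqref{minor}, the function $\psi=e^{-y^2/4}s_{K\cup k}/s_K$ solves $-\psi''+q_\lambda\psi=(k-c+\frac12)\psi$. Equation \eqref{riccati} is the corresponding Riccati equation in the variable $x$. Equation \eqref{jacobi} is Jacobi's identity $s_Ks_{K\cup k\cup l}=\pm\Wr(s_{K\cup k},s_{K\cup l})$. Subtracting the equations \eqref{riccati} for $k$ and $l$ gives
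\[
(\nu_k-\nu_l)(\nu_k+\nu_l-x)+\frac1N(\nu_k-\nu_l)'=\frac{l-k}N .
\]
By \eqref{jacobi} we have $N^{-1}(\nu_k-\nu_l)'=(\nu_k-\nu_l)(\nu_l(K\cup k)-\nu_l)$, and \eqref{product} follows.
\end{proof}

\subsection{The effect of changing the diagram}
We use the weak-type estimate for the Beurling transform \cite[Chapter II]{Stein}. For any points $x_1,\dots,x_n$ and any $r>0$,
\begin{equation}\label{weak}
\operatorname{area}\Big\{x:\Big|\sum_{j=1}^n(x-x_j)^{-2}\Big|>r\Big\}\le\frac{Cn}r .
\end{equation}

\begin{lemma}\label{lem-flips}
Let $K,K'\in\M(T)$ and $k\in I$.
\begin{enumerate}
\item[(a)] $\int_D|\nu_k(K)|\,d\xi\,d\eta\le C_D(1+T)$, where $C_D$ does not depend on $T$.
\item[(b)] If $K$ and $K'$ differ in $s\ge1$ sites, then $\|\gamma_k(K)-\gamma_k(K')\|\le Cs\log(3M/s)$.
\item[(c)] $\|\gamma_k(K)\|\le CN$ and $\|\log|\tau_K|\|\le CN^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $k\notin K$. Equation \eqref{riccati} gives
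\[
|\nu_k|\le|x|+(M/N)^{1/2}+N^{-1}\big|(\log\tau_K\tau_{K\cup k})''\big|^{1/2}.
\]
The polynomial $\tau_K\tau_{K\cup k}$ has degree at most $M^2$. By \eqref{weak}, the integral of the last term over $D$ is at most $C_DM/N$. This proves (a).

By \eqref{jacobi}, flipping a site $l\ne k$ changes $\gamma_k$ by $\pm\log|\nu_k-\nu_l|$, evaluated at the diagram with $k$ and $l$ removed. Part (a) bounds the positive part of this logarithm in $L^2(D)$. Part (a) and \eqref{product} bound its negative part by $C(1+\log(M/|k-l|))$. Summing over $s$ distinct sites gives (b).

For $K=\mathbb Z_{<L}$ and $j=k-L$ we have $\gamma_k=\log(N^j/j!)+\sum_{i\le j}\log|x-x_i|$, where the scaled Hermite zeros $x_i$ are bounded. Hence $\|\gamma_k\|\le CN$ for this diagram, and (b) extends the bound to all of $\M(T)$. Since $\tau_{\mathbb Z_{<L}}=1$, the second bound in (c) follows after at most $M$ flips.
\end{proof}

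In particular, let $f\in C_c^\infty(\mathbb C)$. One flip within $\M(T)$ changes $\int f\,d\mu_K$ by $\pm(\pi N)^{-1}\int\nu_k\,\bar\partial f\,d\xi\,d\eta$. By (a), this change is at most
\begin{equation}\label{one-flip}
C_f(1+T)/N,\qquad\text{with $C_f$ independent of $T$.}
\end{equation}

\begin{lemma}\label{lem-exchange}
For each $K\in\M(T)$ there is a function $e_K$ with $\|e_K\|\le CN\log N$ such that, for every $K'\in\M(T)$ of the same charge and all but finitely many $x$,
\begin{equation}
\log|\tau_{K'}|\le\log|\tau_K|+\sum_{k\in I}\big(\chi_k(K')-\chi_k(K)\big)\gamma_k(K)+e_K .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{minor}, the functions $\pm\tau_K$ with a given charge are the maximal minors of a single matrix. Multiply this matrix by the inverse of its submatrix indexed by $K$. This expresses $\pm\tau_{K'}/\tau_K$ as a determinant with entries $\pm\tau_{(K\setminus l)\cup k}/\tau_K$, where $k\in K'\setminus K$ and $l\in K\setminus K'$. Applying \eqref{jacobi} and \eqref{product} to $K\setminus l$ gives
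\[
\left|\frac{\tau_{(K\setminus l)\cup k}}{\tau_K}\right|=e^{\gamma_k(K)-\gamma_l(K)}\,\frac{N\,|\nu_k(K)+\nu_l(K)-x|}{|k-l|}.
\]
Expanding the determinant proves the inequality with $e_K:=\sum_{k\in I}\log\big(MN(1+|x|+|\nu_k(K)|)\big)$. The norm of $e_K$ is bounded using Lemma \ref{lem-flips}(a).
\end{proof}

\subsection{Random diagrams are extremal}
Let $K^\rho$ be the random diagram with independent sites and $\mathbb P(k\in K^\rho)=\rho(t_k)$. Define the subharmonic function
\begin{equation}
F_N(x):=N^{-2}\,\E\log|\tau_{K^\rho}(x)|.
\end{equation}

\begin{lemma}\label{lem-maximal}
\begin{enumerate}
\item[(a)] Let $K_N(x)\in\M(T)$ depend measurably on $x$ in a bounded measurable set, and suppose $d(K_N(x))\to0$ for each $x$. Then the positive part of $N^{-2}\log|\tau_{K_N(x)}(x)|-F_N(x)$ tends to zero in measure on that set.
\item[(b)] If $K_N$ satisfies \textup{(H1)} and \textup{(H2)}, then $N^{-2}\,\E\log|\tau_{K_N}|-F_N\to0$ in $L^1_{\rm loc}$.
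\end{enumerate}
\end{lemma}
\begin{proof}
We apply Lemmas \ref{lem-flips} and \ref{lem-exchange} with $T$ enlarged by a fixed factor, so that all translates used below are included.

Suppose a function on $\M(T)$ takes values in a Hilbert space and changes by at most $\Lambda$ under a flip. Reveal the sites from left to right. Under (H2), the resulting martingale has $M$ orthogonal increments of norm at most $C\Lambda$. Lemma \ref{lem-flips}(b) therefore gives
\begin{equation}\label{concentration}
\E\|\gamma_k(K_N)-\E\gamma_k(K_N)\|\le CN^{1/2}\log N .
\end{equation}
The same argument applied to the partial sums of the $\chi_k$, together with (H1), gives $\E\,d(K_N)\to0$. Both conclusions hold in particular for $K^\rho$.

Set $\bar\gamma_k:=\E\gamma_k(K^\rho)$. By translation invariance, $\bar\gamma_{k+j}=\E\gamma_k(K^\rho-j)$. Since $\rho$ is monotone, the laws of $K^\rho$ and $K^\rho-j$ can be coupled so that the expected number of differing sites is $j$. Lemma \ref{lem-flips}(b) and Jensen's inequality give
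\begin{equation}\label{slow}
\|\bar\gamma_{k+j}-\bar\gamma_k\|\le Cj\log(3M/j).
\end{equation}

Fix a small $\delta>0$ and divide $I$ into $\mathcal O(1/\delta)$ blocks of length at most $\delta N$. Let $\hat\gamma_k$ be the value of $\bar\gamma$ at the first site of the block containing $k$. Given $K$, let $K'$ be the translate of $K$ with the same charge as $K^\rho$. The shift is at most $N(d(K)+d(K^\rho))$. Hence the sum of $\chi_k(K')-\chi_k(K^\rho)$ over any block is at most $4N(d(K)+d(K^\rho))$ in modulus.

Apply Lemma \ref{lem-exchange} to the pair $K^\rho,K'$, write $\gamma_k=\hat\gamma_k+(\gamma_k-\hat\gamma_k)$, and take expectations. By \eqref{concentration}, \eqref{slow}, and Lemma \ref{lem-flips}(c), we obtain
\begin{equation}\label{upper}
N^{-2}\log|\tau_K|\le F_N+\epsilon_{N,\delta}+H_{N,\delta}\,d(K).
\end{equation}
Here $\epsilon_{N,\delta}$ and $H_{N,\delta}$ are nonnegative functions of $x$ that do not depend on $K$, and
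\[
\limsup_{N\to\infty}\|\epsilon_{N,\delta}\|\le C\delta\log(1/\delta),\qquad\|H_{N,\delta}\|\le C/\delta .
\]
Letting $N\to\infty$ and then $\delta\to0$ proves (a). Taking expectations in \eqref{upper} proves the upper bound in (b).

For the lower bound, take $K^\rho$ independent of $K_N$. Flip $|c(K^\rho)-c(K_N)|$ sites of $K^\rho$ to obtain a diagram $K'$ with the charge of $K_N$. The expected number of flips is $o(N)$. Apply Lemma \ref{lem-exchange} to the pair $K_N,K'$. Using Lemma \ref{lem-flips}(c) and \eqref{concentration}, we find
\[
N^2F_N\le\E\log|\tau_{K_N}|+\sum_k\big(\rho(t_k)-\mathbb P(k\in K_N)\big)\E\gamma_k(K_N)+o(N^2),
\]
with the error measured in $L^2(D)$. The sum is also $o(N^2)$, by (H1) and Lemma \ref{lem-flips}(c).
\end{proof}

The last estimate of this section prevents zeros from escaping to infinity.

\begin{lemma}\label{lem-tight}
For $K\in\M(T)$ and $R>0$ we have $\int\log^+(|x|/R)\,d\mu_K\le CR^{-4/5}$.
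\end{lemma}
\begin{proof}
Let $n=|\lambda|\le M^2$. The expansion of $s_\lambda$ in power sums gives
\[
W_\lambda(y)=\sum_j\frac{(-1)^jn!}{(n-2j)!\,2^jj!}\,r_j\,y^{n-2j},
\]
where $r_j$ is the character of $\lambda$ at a product of $j$ disjoint transpositions, divided by the dimension. Restricting to $S_{2j}$ shows that $r_j$ is an average of such ratios over subdiagrams of size $2j$. For these subdiagrams, column orthogonality bounds the character by $(2^jj!)^{1/2}$, and the hook formula bounds the dimension below by $(2j)!/M^{2j}$. Therefore
\[
\frac{|W_\lambda(N^{1/2}x)|}{|N^{1/2}x|^n}\le\sum_j\frac{(CN^5|x|^{-2})^j}{j!^{5/2}}\le\exp\big(CN^2|x|^{-4/5}\big).
\]
Now average the logarithm over $|x|=R$ and use Jensen's formula.
\end{proof}

\section{Determination of the boundary curve}\label{sec-boundary}

\subsection{The zero region and its exterior}
The boxes of $\lambda$ correspond to the pairs $k<l$ with $k\notin K$ and $l\in K$, and the hook length of such a box is $l-k$. Along a sequence with limit shape $\sigma$ we therefore have
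\begin{equation}\label{area}
\frac{|\lambda|}{N^2}\to m:=\iint_{t<t'}(1-\rho(t))\rho(t')\,dt\,dt'=\frac12\iint_{t<t'}(t'-t)^2\,d\sigma(t)\,d\sigma(t').
\end{equation}

\begin{lemma}\label{lem-boundary}
The measure $\mu$ has total mass $m$. Equation \eqref{V-def} defines a conformal map as stated before Theorem \ref{thm-all}, and
\begin{equation}\label{V-mu}
V(x)=\frac{x^2}4+2\int\frac{d\mu(x')}{(x-x')^2},\qquad x\notin\overline\Omega .
\end{equation}
\end{lemma}
\begin{proof}
Write $(\beta-\alpha)_+$ as the length of the interval $\{a:\alpha<a<\beta\}$. This gives $\mu(\mathbb C)=\pi^{-1}\int X(a)Y(a)\,da$, which equals $m$ because $\int_t^{t'}(a-t)^{1/2}(t'-a)^{1/2}da=\pi(t'-t)^2/8$.

The right side of \eqref{V-def} is continuous in the closed upper half-plane and equals $2V^{1/2}+\mathcal O(V^{-3/2})$ at infinity. Its boundary values $X(a)+iY(a)$ move injectively down the imaginary axis, along $\partial\Omega$, and out along the real axis. The argument principle shows that the map is conformal onto the stated domain. The inverse is real on the axes, so it extends by reflection. It equals $\alpha(\xi)=\beta(\eta)$ on $\partial\Omega$ and $x^2/4+\mathcal O(x^{-2})$ at infinity.

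Define $B:=x^2/8-V/2$ outside $\Omega$ and $B:=x^2/8-(\alpha+\beta)/4$ inside. Then $B$ is continuous. It belongs to $W^{1,1}_{\rm loc}$ for two reasons. The derivative $V'$ is square integrable near $\partial\Omega$ by univalence. The functions $\alpha$ and $\beta$ are monotone on each half-line and locally Lipschitz away from $0$. We compute $\bar\partial B=-(\alpha'+i\beta')/8$ in $\Omega$ and $\bar\partial B=0$ outside, which says that $\bar\partial B=\pi\,\partial\mu$. Hence $B-\partial\int(x-x')^{-1}d\mu(x')$ is entire. It vanishes at infinity, and \eqref{V-mu} follows.
\end{proof}

\subsection{Construction of the $g$-functions}
Fix $x=\xi+i\eta\in\Omega^+$ and set $a:=\alpha(\xi)$ and $b:=\beta(\eta)$, so that $t_-<a<b<t_+$. For $u\in\mathbb C$ define the phases
\begin{equation}\label{phases}
\varphi_1(u):=\int_0^\xi\Re\big(\alpha(\xi')-u\big)^{1/2}d\xi',\qquad\varphi_2(u):=\int_0^\eta\Re\big(u-\beta(\eta')\big)^{1/2}d\eta'
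\end{equation}
and the potentials
\begin{equation}
P_0(u):=-\Re\big[(u+T)(\log(u+T)-1)\big],\qquad P(u):=P_0(u)+\int_{-T}^T\rho(t)\log|u-t|\,dt .
\end{equation}
On the real line, $P(t)=-\int(t-t')(\log|t-t'|-1)\,d\sigma(t')$.

We cover the $u$-plane by the half-planes $\mathcal H_-:=\{\Re u<b\}$ and $\mathcal H_+:=\{\Re u>a\}$. With $\varsigma:=\operatorname{sgn}\Im u$, define
\begin{equation}\label{g-def}
\begin{aligned}
\varphi_-&:=\varphi_1+\varsigma\varphi_2,& g_0&:=\tfrac12(P+\pi|\Im u|)-\varphi_-,& g_2&:=\tfrac12(P+\pi|\Im u|)+\varphi_-&&\text{on }\mathcal H_-,\\
\varphi_+&:=\varsigma\varphi_1+\varphi_2,& g_1&:=\tfrac12P-\varphi_+,& g_3&:=\tfrac12P+\varphi_+&&\text{on }\mathcal H_+.
\end{aligned}
\end{equation}
Finally, define the weight
\begin{equation}\label{weight}
\omega(t):=\tfrac12P(t)-\varphi_1(t)+\varphi_2(t),\qquad t\in\mathbb R .
\end{equation}
We say that a function has \emph{line density} $\kappa$ if its Laplacian is the measure $2\pi\kappa(t)\,dt$ on the real axis. For example, $\pi|\Im u|$ has line density $1$ and $P$ has line density $\rho$.

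\begin{lemma}\label{lem-g}
The functions $g_j$ are continuous, and they are harmonic off the real axis. Moreover, the following hold.
\begin{enumerate}
\item[(a)] For $j=0,2$, the function $\pi|\Im u|-g_j$ is subharmonic on $\mathcal H_-$. Near each point of $(a,b)$ it remains subharmonic after subtracting $\epsilon|\Im u|$, for some $\epsilon>0$.
\item[(b)] On $\Re u>b$, the function $g_1$ is harmonic and $g_3$ has line density $\rho$.
\item[(c)] For $t<b$ we have $\omega(t)=g_0(t)\le g_2(t)$. For $t>b$ we have $\omega(t)=g_3(t)$ and $\varphi_+(t)>0$.
\item[(d)] On $\mathcal H_-\cap\mathcal H_+$ we have $\varphi_+=\varsigma\varphi_-$ and $|\varphi_\pm|\le\frac\pi2|\Im u|$.
\item[(e)] As $u\to\infty$ in the respective domains, $P=P_0+T\log|u|+\mathcal O(|u|^{-1})$ and
\[
\varphi_-=\Re\big(x(-u)^{1/2}\big)+\mathcal O(|u|^{-1/2}),\qquad\varphi_+=\Re\big(-ixu^{1/2}\big)+\mathcal O(|u|^{-1/2}).
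\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\varsigma\Re(u-\beta)^{1/2}=\Re\big(i(\beta-u)^{1/2}\big)$ for $\Re u<\beta$. Hence $\varsigma\varphi_2$ is harmonic on $\mathcal H_-$ and vanishes on its real points. In the same way, $\varsigma\varphi_1$ is harmonic on $\mathcal H_+$ and vanishes on its real points. These formulas give (c). They also give (e), since $\int_{-T}^T\rho\,dt=T$.

The function $\Re(\alpha-u)^{1/2}$ has line density $(2\pi)^{-1}(t-\alpha)^{-1/2}$ on $t>\alpha$. Substituting $\xi'=X(a')$ in \eqref{phases} shows that $\varphi_1$ has line density
\[
\kappa_1(t)=\frac1{2\pi}\int_{t'<\min(t,a)}\ \int_{t'}^{\min(t,a)}\frac{da'}{(a'-t')^{1/2}(t-a')^{1/2}}\,d\sigma(t').
\]
The inner integral equals $\pi$ if $t<a$ and is smaller if $t>a$. Thus $\kappa_1\le\frac12(1-\rho)$ almost everywhere, with equality on $t<a$. Since $\sigma((-\infty,a))>0$, the difference is bounded below by a positive constant on each compact subset of $t>a$. Likewise, $\varphi_2$ has a line density $\kappa_2\le\frac12\rho$, with equality on $t>b$.

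The functions in (a) have line densities $\frac12(1-\rho)\pm\kappa_1$, and those in (b) have line densities $\frac12\rho\mp\kappa_2$. This proves (a) and (b).

In the upper half-plane, the vertical derivative of $\varphi_1+\varphi_2$ is the Poisson integral of $\pi(\kappa_1+\kappa_2)\le\pi/2$. Both phases are nonnegative, are even in $\Im u$, and vanish on $[a,b]$. This proves (d).
\end{proof}

\section{The extremal problem}\label{sec-extremal}

Throughout this section, $x\in\Omega^+$ is fixed and $y=N^{1/2}x$.

\subsection{The Weber functions}
Set $v:=Nu-\frac12-L$, so that $u=t_k$ corresponds to $v=k-L$. Let $D_v$ be the parabolic cylinder function, which equals $e^{-y^2/4}\He_v(y)$ for integers $v\ge0$. Define four entire functions of $u$ by
\[
f_0:=\frac{\sqrt{2\pi}N^{v/2}D_v(y)}{\Gamma(v+1)},\quad f_2:=\frac{\sqrt{2\pi}N^{v/2}D_v(-y)}{\Gamma(v+1)},\quad f_1:=N^{v/2}D_{-v-1}(-iy),\quad f_3:=N^{v/2}D_{-v-1}(iy).
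\]
A dot will denote $N^{-1/2}\partial_y$. Each $f_j$ solves
\begin{equation}\label{weber}
\ddot f=(x^2/4+L/N-u)f.
\end{equation}

A pair of polynomials $(A,B)$ in $u$ has \emph{order} $\ell$ if $2\deg A\le\ell$ and $2\deg B+1\le\ell$. Its \emph{leading coefficient} is the limit of $|u|^{-\ell/2}\max(|A|,|u|^{1/2}|B|)$ as $u\to\infty$. To such a pair we associate the functions $G_j:=Af_j+B\dot f_j$. The connection formula for $D_v$ \cite[\S16.511]{WW} gives
\begin{equation}\label{connection}
G_0=e^{-i\pi v/2}G_1+e^{i\pi v/2}G_3,\qquad G_2=e^{i\pi v/2}G_1+e^{-i\pi v/2}G_3 .
\end{equation}
In particular, $|G_0(t_k)|=|G_2(t_k)|$ for all $k$. Both values vanish for $k<L$ because of the factor $1/\Gamma(v+1)$.

\begin{lemma}\label{lem-weber}
The functions $f_j$ and $\dot f_j$ are bounded by $e^{CN}$ on each compact set. There is an $R>0$ such that the following hold for nonreal $u$ with $|u|>R$, as $N\to\infty$. For $u\in\mathcal H_-$ and $j=0,2$,
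\[
\frac{\dot f_j}{f_j}=\mp(-u)^{1/2}(1+\epsilon_j),\qquad\frac{\log|f_j|}N=\frac{P_0+\pi|\Im u|}2\mp\Re\big(x(-u)^{1/2}\big)+\mathcal O(|u|^{-1/2})+o(1).
\]
For $u\in\mathcal H_+$ and $j=1,3$,
\[
\frac{\dot f_j}{f_j}=\pm iu^{1/2}(1+\epsilon_j),\qquad\frac{\log|f_j|}N=\frac{P_0}2\mp\Re\big(-ixu^{1/2}\big)+\mathcal O(|u|^{-1/2})+o(1).
\]
The upper signs belong to $j=0,1$, and $|\epsilon_j|\le\frac14$.
\end{lemma}
\begin{proof}
At $y=0$ we have $D_v(0)=2^{v/2}\sqrt\pi/\Gamma(\frac{1-v}2)$ and $D_v'(0)=-2^{(v+1)/2}\sqrt\pi/\Gamma(-\frac v2)$. Stirling's formula gives the bound $e^{CN}$ at $y=0$, and Gronwall's inequality for \eqref{weber} extends it to $y=N^{1/2}x$. Stirling's formula also gives the two asymptotic formulas for $\log|f_j|$ at $y=0$.

Suppose that $|\arg(-v)|\le3\pi/4$, that $|v|/N$ is large, and that $|y'|\le|y|$. On the ray $z\in y'+[0,\infty)$, the function $p(z):=(z^2/4-v-\frac12)^{1/2}$ satisfies $\Re p\ge|p|/C$ and $|p|\ge(|v|^{1/2}+|z|)/C$. The ray is therefore a progressive path, and the Liouville--Green error-control function has variation $\mathcal O(1/|v|)$ along it. By \cite[Chapter 6, Theorem 11.1]{Olver}, the recessive solution satisfies
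\[
D_v'(y')/D_v(y')=-p(y')\big(1+\mathcal O(1/|v|)\big).
\]
Evaluating this at $y'=\pm y$, and integrating it from $0$ to $\pm y$, proves the claims for $j=0,2$. Replacing $(v,y)$ by $(-v-1,-iy)$ proves them for $j=1,3$.
\end{proof}

\subsection{A growth estimate}
The next lemma is the main analytic step. It shows that a bound at the sites $t_k$ propagates to the whole $u$-plane.

\begin{lemma}\label{lem-growth}
Let $(A,B)=(A_N,B_N)$ have order $\ell_N$, where $\ell_N/N\to T$. Suppose that
\begin{equation}\label{site-bound}
|G_0(t_k)|\le e^{N\omega(t_k)+o(N)}\quad\text{uniformly for }k\in I.
\end{equation}
Then the leading coefficient is at most $e^{o(N)}$. Furthermore, $\limsup N^{-1}\log|G_j(u)|\le g_j(u)$ for each $j$ and each $u$ in the domain of $g_j$.
\end{lemma}
\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the conclusions hold. Set
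\[
\Theta_N(u):=N^{-1}\log\max(|A|,|u|^{1/2}|B|),\qquad c_N:=\max_{|u|=R}\Theta_N .
\]
The maximum principle gives
\begin{equation}\label{apriori}
\Theta_N(u)-c_N\le\frac{\ell_N}{2N}\log^+\frac{|u|}R .
\end{equation}
If $c_N\to-\infty$, the conclusions are immediate. We may therefore assume that $c_N\to c\in(-\infty,\infty]$. By Lemma \ref{lem-weber} and compactness, we may also assume that
\[
\Theta_N-c_N\to\Theta,\qquad N^{-1}\log|G_j|-c_N\to\psi_j,
\]
where $\Theta$ and $\psi_j$ are subharmonic. Some $\psi_j$ may be identically $-\infty$, but $\Theta$ is not, by the choice of $c_N$. Set $\delta_j:=\psi_j-g_j$.

\emph{Step 1: a global comparison function.} We claim that the formulas
\[
\mathcal E:=\max(\delta_0,\delta_2)\ \text{ on }\mathcal H_-,\qquad\mathcal E:=\max(\delta_1,\delta_3)\ \text{ on }\mathcal H_+
\]
agree almost everywhere on the overlap. Suppose $r:=\frac\pi2\Im u>0$. The relations \eqref{connection} and their inverses give
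\begin{align*}
\psi_0&\le\max(\psi_1+r,\ \psi_3-r),&\psi_1&\le\max(\psi_0-r,\ \psi_2-3r),\\
\psi_2&\le\max(\psi_3+r,\ \psi_1-r),&\psi_3&\le\max(\psi_2-r,\ \psi_0-3r).
\end{align*}
By Lemma \ref{lem-g}(d), these four relations hold with equality when each $\psi_j$ is replaced by $g_j$. Subtracting proves the claim. In the lower half-plane the argument is the same with the indices $1$ and $3$ interchanged.

\emph{Step 2: behavior at infinity.} Let $|u|>R$. By Lemma \ref{lem-weber}, the quantity $\max(|G_0/f_0|,|G_2/f_2|)$ is comparable to $\max(|A|,|u|^{1/2}|B|)$ on $\mathcal H_-$. The same is true on $\mathcal H_+$ with the indices $1$ and $3$. Together with Lemma \ref{lem-g}(e), this gives
\begin{equation}\label{infinity}
\mathcal E(u)=\Theta(u)-\tfrac T2\log|u|+\mathcal O(|u|^{-1/2})\quad\text{for almost every }|u|>R .
\end{equation}
By \eqref{apriori}, the number $m_*:=\operatorname{ess\,sup}\mathcal E$ is finite.

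\emph{Step 3: using the values at the sites.} Let $G$ be a sequence of entire functions with $N^{-1}\log|G|-c_N$ locally bounded above and converging to $\psi$. Suppose that $|G(t_k)|\le e^{N(c_N+m_0)}$ at all sites in a disk centered at a real point $t$. We claim that
\begin{equation}\label{truncation}
\max(\psi-\pi|\Im u|,\ m_0)\quad\text{is subharmonic near }t,
\end{equation}
after modification on a null set.

To see this, note that $e^{-Nc_N}G(u)/\cos(\pi Nu)$ has at most simple poles at the $t_k$. Subtract its principal parts in the disk. At each nonreal point, their sum is at most $e^{Nm_0+o(N)}$. The remainder is analytic in the disk. It is at most $e^{CN}$ on a smaller disk, by the maximum principle on circles that cross the real axis midway between sites. Let $\psi^\sharp$ be a subsequential limit of $N^{-1}$ times the logarithm of its modulus. Then $\max(\psi^\sharp,m_0)$ agrees almost everywhere with the function in \eqref{truncation}, as claimed.

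\emph{Step 4: the maximum principle.} Suppose that $m_*>-c$, and choose $m'\in(-c,m_*)$. We show that $\max(\mathcal E,m')$ is subharmonic, after modification on a null set, near every point other than $b$. This is clear off the real axis. By Lemma \ref{lem-g}(b), it is also clear at real points $t>t_+$.

Let $t<b$, and choose $m_0$ with $\omega(t)-c<m_0<\omega(t)+m'$. By \eqref{site-bound}, Step 3 applies to $G_0$ and $G_2$. By Lemma \ref{lem-g}(c), we have $m_0+\pi|\Im u|-g_j<m'$ near $t$ for $j=0,2$. Hence
\begin{equation}\label{local}
\max(\delta_j,m')=\max\Big\{\max(\psi_j-\pi|\Im u|,\ m_0)+(\pi|\Im u|-g_j),\ m'\Big\}
\end{equation}
near $t$. The right side is subharmonic by \eqref{truncation} and Lemma \ref{lem-g}(a).

Let $b<t\le t_+$. Then $\delta_1$ is subharmonic near $t$. Set
\[
\widetilde G:=e^{-i\pi v/2}G_0=G_3+e^{-i\pi v}G_1,
\]
and let $\widetilde\psi$ be the corresponding limit function. Since $\varphi_+(t)>0$, we have $g_1+\pi\Im u<g_3$ near $t$. It follows that $\mathcal E=\max(\delta_1,\widetilde\psi-g_3)$ there. Now $|\widetilde G(t_k)|=|G_0(t_k)|$ and $g_3(t)=\omega(t)$, and $\pi|\Im u|-g_3$ has line density $1-\rho\ge0$. The argument of \eqref{local} therefore applies to $\widetilde\psi-g_3$.

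Thus $\max(\mathcal E,m')$ is subharmonic and bounded above on $\mathbb C\setminus\{b\}$. It extends across $b$ and is constant by Liouville's theorem, so $\mathcal E=m_*$ almost everywhere. Now take $t\in(a,b)$. By Lemma \ref{lem-g}(a), we may repeat \eqref{local} with $g_j+\epsilon|\Im u|$ in place of $g_j$. This shows that $m_*-\epsilon|\Im u|$ is subharmonic near $t$, which is false.

We conclude that $m_*\le-c$. In particular, $c$ is finite and $\psi_j+c\le g_j$ everywhere on the domain of $g_j$. Hartogs' lemma gives the bounds on $G_j$.

Finally, the function $\Theta_N-\frac{\ell_N}{2N}\log|u|$ is subharmonic for $u\ne0$. Its limit at infinity is $N^{-1}$ times the logarithm of the leading coefficient, and this limit is at most its maximum on any circle $|u|=R'>R$. By Hartogs' lemma and \eqref{infinity}, the upper limit of these maxima is at most $\mathcal O(R'^{-1/2})$. Letting $R'\to\infty$ completes the proof.
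\end{proof}

\subsection{The extremal diagrams}
Set $w(t)=w(t;x):=\omega(t)+\frac14\Re(x^2)$. Let $K_N(x)$ be the first diagram, in a fixed ordering of $\M(T)$, that maximizes
\begin{equation}\label{functional}
\log|\tau_K(x)|-N\sum_{k\in K\cap I}w(t_k)-N^{1/2}c(K)^2 .
\end{equation}

\begin{lemma}\label{lem-fekete}
The sequence $K_N(x)$ has limit shape $\sigma$.
\end{lemma}
\begin{proof}
Write $K=K_N(x)$. Comparing with $\mathbb Z_{<0}$ and using \eqref{tau-props} shows that $\tau_K(x)\ne0$ and $c(K)=\mathcal O(N^{3/4})$. Write $K\cap I=\{k_1,\dots,k_\ell\}$, so that $\ell/N\to T$. Consider the Darboux--Crum operator
\[
\mathcal D_Kf:=N^{-\ell/2}\,\frac{\Wr(D_{k_1-L},\dots,D_{k_\ell-L},f)}{\Wr(D_{k_1-L},\dots,D_{k_\ell-L})},
\]
with Wronskians taken in $y$. Using \eqref{weber} to eliminate higher derivatives gives $\mathcal D_Kf_j=Af_j+B\dot f_j=G_j$, where $(A,B)$ has order $\ell$ and leading coefficient $1$. By \eqref{minor}, we have $G_0(t_k)=0$ for $k\in K\cap I$, and
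\begin{equation}\label{G-values}
G_0(t_k)=\pm\sqrt{2\pi}\,e^{-Nx^2/4}\,\frac{\tau_{K\cup k}(x)}{\tau_K(x)}\quad\text{for }k\in I\setminus K .
\end{equation}

Define $\theta:=2c(K)N^{-1/2}$ and
\[
\theta_+:=\max_{k\in I\setminus K}\Big(\frac{\gamma_k(K)}N-w(t_k)\Big),\qquad\theta_-:=\max_{k\in K\cap I}\Big(w(t_k)-\frac{\gamma_k(K)}N\Big).
\]
No single flip increases \eqref{functional}, so $\theta_\pm\le\pm\theta+N^{-1/2}$. By \eqref{G-values}, the pair $e^{-N\theta'}(A,B)$ satisfies \eqref{site-bound} for any real $\theta'\ge\theta_+$. Its leading coefficient is $e^{-N\theta'}$, so Lemma \ref{lem-growth} gives $\liminf\theta_+\ge0$.

Next, reflect $\sigma$ in the origin and replace $x$ by $i\bar x=\eta+i\xi$. This replaces $(\alpha,\beta)$ by $(-\beta,-\alpha)$, and it replaces $w(t)$ by $-w(-t)$. By \eqref{tau-props}, the quantity $\theta_+$ for $K^*$ in the reflected problem is $\theta_-$. Hence $\liminf\theta_-\ge0$ as well. It follows that $\theta$, $\theta_+$, and $\theta_-$ all tend to zero.

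Let $l$ attain the maximum in $\theta_+$. Adding two sites does not increase \eqref{functional}. For $k\in I\setminus(K\cup l)$ this gives
\[
\log\left|\frac{\tau_{K\cup l\cup k}(x)}{\tau_{K\cup l}(x)}\right|\le N\big(w(t_k)+2\theta-\theta_+\big)+4N^{1/2}.
\]
Thus Lemma \ref{lem-growth} applies both to $G_j=\mathcal D_Kf_j$ and to $\widehat G_j:=\mathcal D_{K\cup l}f_j$.

By the factorization of Darboux--Crum operators, $\widehat G_j=\dot G_j-\varrho G_j$, where $\varrho$ does not depend on $j$ or $u$. Each Darboux step multiplies the Wronskian of two solutions by the difference of the spectral parameters, up to sign \cite{Crum}. Therefore
\[
G_1\widehat G_3-G_3\widehat G_1=\pm(f_1\dot f_3-f_3\dot f_1)\prod_{k\in K\cap I}(u-t_k)=\pm\frac{i\sqrt{2\pi}\,N^{v-1/2}}{\Gamma(v+1)}\prod_{k\in K\cap I}(u-t_k).
\]
By \eqref{connection}, the corresponding expression with indices $0$ and $2$ equals this one multiplied by $-2i\sin\pi v$.

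Let $\rho'(t)\,dt$ be a weak subsequential limit of $N^{-1}\sum_{k\in K\cap I}\delta_{t_k}$. We have $g_1+g_3=P$ and $g_0+g_2=P+\pi|\Im u|$. Lemma \ref{lem-growth} and Stirling's formula now give, in both half-planes $\mathcal H_\pm$,
\[
\int_{-T}^T\big(\rho'(t)-\rho(t)\big)\log|u-t|\,dt\le0,\qquad u\notin\mathbb R .
\]
Both densities have mass $T$, so the left side is harmonic off $[-T,T]$ and vanishes at infinity. By the maximum principle it vanishes identically. Hence $\rho'=\rho$ almost everywhere.
\end{proof}

\section{Asymptotic distribution of the zeros}\label{sec-zeros}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm-hook}]
We first treat $K^\rho$. For $0<s\le1$, let $\sigma_s$ be the image of $\sigma$ under $t\mapsto st$, and attach the subscript $s$ to the associated objects. Then $\Omega_s=s^{1/2}\Omega$.

By Lemma \ref{lem-flips}(c), every sequence $N\to\infty$ has a subsequence along which $F_{N,s}$ converges for all rational $s$, in $L^1_{\rm loc}$ and almost everywhere, to a subharmonic function $U_s$. The measure $\widetilde\mu_s:=\Delta U_s/2\pi$ is the vague limit of $\E\mu_{K^{\rho_s}}$. By \eqref{area}, the total mass of $\widetilde\mu_1$ is at most $m$. We must show that $\widetilde\mu_1=\mu$.

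Fix rational $s,s'\in(0,1]$. For $x\in\Omega_s^+$, let $K_N(x)$ maximize \eqref{functional} for the shape $\sigma_s$. Compare it with the translate of $K^{\rho_{s'}}$ of charge zero, which lies in $\M(T)$, and take expectations. By Lemma \ref{lem-fekete},
\[
F_{N,s'}(x)\le N^{-2}\log|\tau_{K_N(x)}(x)|+\int w_s(t;x)\big(\rho_{s'}(t)-\rho_s(t)\big)dt+o(1).
\]
Lemmas \ref{lem-fekete} and \ref{lem-maximal}(a) now give
\begin{equation}\label{supergradient}
U_{s'}(x)-U_s(x)\le\int\!\!\int_{st}^{s't}w_s(t';x)\,dt'\,d\sigma(t)\quad\text{for almost every }x\in\Omega_s^+ .
\end{equation}
Apply this inequality in both directions to consecutive points of a fine rational partition of $[s,1]$. Since $w_r(t;x)$ is continuous in $(r,t)$, we obtain
\begin{equation}\label{integrated}
U_1(x)-U_s(x)=\int_s^1\!\!\int t\,w_r(rt;x)\,d\sigma(t)\,dr\quad\text{for almost every }x\in\Omega_s^+ .
\end{equation}

We compute the Laplacian of the right side. The term $\frac14\Re(x^2)$ in $w_r$ contributes nothing, because $\sigma$ has mean zero. The term $\frac12P_r$ does not depend on $x$. For the remaining terms, \eqref{XY} gives, for $\xi,\eta>0$,
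\[
\int_0^\xi\alpha_r=\max_{a}\Big(\xi a-\frac43\int(a-rt)_+^{3/2}d\sigma(t)\Big),\qquad\int_0^\eta\beta_r=\min_a\Big(\eta a+\frac43\int(rt-a)_+^{3/2}d\sigma(t)\Big).
\]
The extrema are attained only at $a=\alpha_r(\xi)$ and $a=\beta_r(\eta)$. Differentiating in $r$ gives
\[
\frac\partial{\partial r}\int_0^\xi\alpha_r=2\int t\,(\alpha_r(\xi)-rt)_+^{1/2}d\sigma(t),\qquad\frac\partial{\partial r}\int_0^\eta\beta_r=2\int t\,(rt-\beta_r(\eta))_+^{1/2}d\sigma(t).
\]
In view of \eqref{phases} and \eqref{weight}, the right side of \eqref{integrated} therefore equals a constant plus
\[
-\frac12\int_0^\xi\!\!\int_0^{\xi'}(\alpha-\alpha_s)\,d\xi''\,d\xi'+\frac12\int_0^\eta\!\!\int_0^{\eta'}(\beta-\beta_s)\,d\eta''\,d\eta' .
\]
Taking the Laplacian and using $\widetilde\mu_s\ge0$, we find that
\begin{equation}\label{laplacian}
\widetilde\mu_1\ge\mu-\frac{\beta_s(\eta)-\alpha_s(\xi)}{4\pi}\,d\xi\,d\eta\quad\text{on }\Omega_s^+ .
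\end{equation}

Let $x_0\in\Omega^+$ and $\epsilon>0$. The value of $\beta_s-\alpha_s$ at $x_0$ is continuous in $s$. It is positive for $s=1$ and nonpositive for small $s$. Hence there is a rational $s$ with $0<\beta_s-\alpha_s<\epsilon$ in a neighborhood of $x_0$. Since $x_0$ and $\epsilon$ are arbitrary, \eqref{laplacian} shows that $\widetilde\mu_1\ge\mu$ on $\Omega^+$.

By symmetry, the same inequality holds in all four quadrants. By Lemma \ref{lem-boundary}, $\mu$ has total mass $m$, so $\widetilde\mu_1=\mu$. Thus $\E\mu_{K^\rho}\to\mu$ vaguely along the full sequence.

If $K_N$ satisfies (H1) and (H2), then Lemma \ref{lem-maximal}(b) gives $\E\mu_{K_N}\to\mu$ vaguely. By (H2) and \eqref{one-flip}, the martingale obtained from $\int f\,d\mu_{K_N}$ by revealing the sites has $\mathcal O(N)$ increments of size $\mathcal O(1/N)$. Azuma's inequality yields \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-models}]
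In each case the total mass converges to $\mu(\mathbb C)$. By the Borel--Cantelli lemma, it therefore suffices to prove \eqref{main}.

(a) The associated diagram of charge zero is a uniformly random $\ell$-element subset of $[-\ell,N-\ell)$, together with all integers below $-\ell$. Theorem \ref{thm-hook} applies with $\sigma=(1-p)\delta_{-p}+p\,\delta_{1-p}$. In $\Omega$ we have $\alpha=-p+\xi^2/(4(1-p)^2)$ and $\beta=1-p-\eta^2/(4p^2)$, which gives the stated density.

(b) Under the Poissonized Plancherel measure with parameter $n$, the Maya diagram is determinantal with a real symmetric kernel. Its one-point function converges to $\rho(t)=\pi^{-1}\arccos(t/2)$ on $(-2,2)$, to $1$ for $t<-2$, and to $0$ for $t>2$ \cite{BOO}. The corresponding measure $\sigma$ is the arcsine law on $[-2,2]$.

Reset the sites with $|t_k|>3$ to their values in $\mathbb Z_{<0}$. The resulting diagram satisfies (H1) and (H2), so \eqref{main} holds for it. The bound survives conditioning on $|\lambda|=n$, which is an event of probability at least $C^{-1}n^{-1/2}$. Under this conditioning, the resetting has no effect except with probability $e^{-cN}$. Indeed, by the Robinson--Schensted correspondence, the first row and the first column each have length at least $j$ with probability at most $\binom nj/j!\le(e^2n/j^2)^j$.

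(c) We use the representation of uniform partitions by independent variables \cite{Vershik}. Let the sites be independent with $\rho(t)=(1+e^t)^{-1}$. A diagram of charge zero then has probability proportional to $e^{-|\lambda|/N}$. Conditioning on $c(K)=0$ and $|\lambda|=n$ therefore gives the uniform measure. If $p(n)$ is the partition function, this event has probability
\[
p(n)\,e^{-n/N}\prod_{k\ge0}(1+e^{-t_k})^{-2}=e^{o(N)},
\]
by the Hardy--Ramanujan formula. It therefore suffices to prove \eqref{main} for the independent sites.

Let $K^T$ be obtained from $K$ by resetting the sites with $|t_k|>T$. Theorem \ref{thm-hook} applies to $K^T$, with the measure $\sigma^T$ obtained by moving the two tails of $\sigma$ to $\pm T$. As $T\to\infty$, the densities of the corresponding hook measures converge almost everywhere to that of $\mu$, and their masses converge as well. They therefore converge in $L^1$.

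Reset the sites one at a time, starting with the outermost. By \eqref{one-flip},
\[
\Big|\int f\,d\mu_K-\int f\,d\mu_{K^T}\Big|\le\frac{C_f}N\,Z,\qquad Z:=\sum_{k\text{ reset}}(1+|t_k|),
\]
where the sum is over the sites that change. Independence gives $\E e^{Z/2}\le\exp(CNe^{-T/2})$, with $C$ independent of $T$. For any $\epsilon>0$ and sufficiently large $T$, it follows that $Z\le\epsilon N$ except with probability $e^{-\epsilon N/4}$. This proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
Let $K_N$ be the diagram of $\lambda_N$. By Lemma \ref{lem-tight}, we may pass to a subsequence along which $\mu_{K_N}$ converges weakly to a measure $\mu'$ of mass $m$. The same lemma shows that the logarithmic potentials converge in $L^1_{\rm loc}$.

The logarithm of the leading coefficient of $\tau_K$ is $-\sum\log((l-k)/N)$, summed over the pairs $k<l$ with $k\notin K$ and $l\in K$. After division by $N^2$, it converges as $d(K)\to0$ to
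\[
\kappa:=-\iint_{t<t'}(1-\rho(t))\rho(t')\log(t'-t)\,dt\,dt' .
\]
Using Theorem \ref{thm-hook} and Lemma \ref{lem-tight} for $K^\rho$, we obtain the limits
\[
N^{-2}\log|\tau_{K_N}(x)|\to\kappa+\int\log|x-x'|\,d\mu'(x'),\qquad F_N(x)\to\kappa+\int\log|x-x'|\,d\mu(x')
\]
in $L^1_{\rm loc}$. By Lemma \ref{lem-maximal}(a), the function
\[
\Xi(x):=\int\log|x-x'|\,d(\mu'-\mu)(x')
\]
is nonpositive. It is subharmonic on the connected set $\mathbb C\setminus\overline\Omega$. Its mean over a large circle $|x|=R$ equals $\int\log^+(|x'|/R)\,d\mu'(x')\ge0$. Hence $\Xi$ attains its maximum value $0$, and so it vanishes on all of $\mathbb C\setminus\overline\Omega$. This shows that $\mu'$ is supported in $\overline\Omega$, which proves the first assertion.

By \eqref{q-def},
\[
\frac1Nq_{\lambda_N}(N^{1/2}x)=\frac{x^2}4+2\int\frac{d\mu_{K_N}(x')}{(x-x')^2}.
\]
Fix a compact subset of $\mathbb C\setminus\overline\Omega$, and choose a bounded neighborhood of $\overline\Omega$ at a positive distance from it. The $o(N^2)$ zeros outside this neighborhood contribute a function that tends to zero in measure, by \eqref{weak}. The contribution of the remaining zeros converges uniformly on the compact set to $2\int(x-x')^{-2}d\mu'(x')$. Since $\Xi$ vanishes outside $\overline\Omega$, we may replace $\mu'$ by $\mu$ in this integral. By \eqref{V-mu} the limit is $V(x)$, which does not depend on the subsequence.
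\end{proof}

\begin{thebibliography}{99}
\bibitem{BDS} N. Bonneux, C. Dunning, and M. Stevens, Coefficients of Wronskian Hermite polynomials, \emph{Stud. Appl. Math.} 144 (2020); arXiv:1909.03874.
\bibitem{BBL} J. Borcea, P. Br\"and\'en, and T. Liggett, Negative dependence and the geometry of polynomials, \emph{J. Amer. Math. Soc.} 22 (2009).
\bibitem{BOO} A. Borodin, A. Okounkov, and G. Olshanski, Asymptotics of Plancherel measures for symmetric groups, \emph{J. Amer. Math. Soc.} 13 (2000).
\bibitem{Buckingham} R. Buckingham, Large-degree asymptotics of rational Painlev\'e-IV functions associated to generalized Hermite polynomials, arXiv:1706.09005.
\bibitem{BM} R. Buckingham and P. Miller, Large-degree asymptotics of rational Painlev\'e-IV solutions by the isomonodromy method, arXiv:2008.00600.
\bibitem{Clarkson} P. Clarkson, The fourth Painlev\'e equation and associated special polynomials, \emph{J. Math. Phys.} 44 (2003).
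\bibitem{CGGM} P. Clarkson, D. G\'omez-Ullate, Y. Grandati, and R. Milson, Cyclic Maya diagrams and rational solutions of higher order Painlev\'e systems, \emph{Stud. Appl. Math.} 144 (2020).
\bibitem{CdV} Y. Colin de Verdi\`ere, A semi-classical inverse problem II: reconstruction of the potential, arXiv:0802.1643.
\bibitem{Crum} M. Crum, Associated Sturm--Liouville systems, \emph{Quart. J. Math. Oxford} 6 (1955).
\bibitem{FHV} G. Felder, A. Hemery, and A. Veselov, Zeros of Wronskians of Hermite polynomials and Young diagrams, \emph{Physica D} 241 (2012); arXiv:1005.2695.
\bibitem{FV} G. Felder and A. Veselov, Harmonic locus and Calogero--Moser spaces, with an appendix by N. Nekrasov, arXiv:2404.18471.
\bibitem{Hormander} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.
\bibitem{KM} A. Kuijlaars and R. Milson, Zeros of exceptional Hermite polynomials, \emph{J. Approx. Theory} 200 (2015).
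\bibitem{LL} P. Lax and C. D. Levermore, The small dispersion limit of the Korteweg--de Vries equation I--III, \emph{Comm. Pure Appl. Math.} 36 (1983).
\bibitem{Macdonald} I. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{MR1} D. Masoero and P. Roffelsen, Poles of Painlev\'e IV rationals and their distribution, \emph{SIGMA} 14 (2018), 002.
\bibitem{MR2} D. Masoero and P. Roffelsen, Roots of generalised Hermite polynomials when both parameters are large, arXiv:1907.08552.
\bibitem{Oblomkov} A. Oblomkov, Monodromy-free Schr\"odinger operators with quadratically increasing potentials, \emph{Theoret. Math. Phys.} 121 (1999).
\bibitem{Olver} F. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{PP} R. Pemantle and Y. Peres, Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures, \emph{Combin. Probab. Comput.} 23 (2014); arXiv:1108.0687.
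\bibitem{ST} E. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.
\bibitem{Stein} E. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{Vershik} A. Vershik, Statistical mechanics of combinatorial partitions, and their limit shapes, \emph{Funct. Anal. Appl.} 30 (1996).
\bibitem{WW} E. Whittaker and G. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.
\end{thebibliography}
\end{document}
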